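\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Udot}{\dot{\mathbf{U}}}
\newcommand{\Uhat}{\widehat{\mathbf{U}}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Embeddings via commuting powers]
{Embedding quantized enveloping algebras in an inverse limit via
commuting powers of the generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty showed that a quantized enveloping algebra $\UU$ of finite type
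and its modified form $\Udot$ both embed in the inverse limit of the
generalized $q$-Schur algebras. We deduce this from the triangular
decomposition and the fact that $E_i^a$ and $F_i^b$ commute on vectors
of $i$-weight $b-a$. The proof uses no comultiplication, no canonical
basis, and no structure theory of $q$-Schur algebras.
\end{abstract}
\maketitle

\parskip=4pt

\section*{Introduction}\noindent
Extending a type $A$ construction of Beilinson, Lusztig, and
MacPherson \cite{BLM}, Doty \cite[Theorems 2.6 and 3.3]{Doty} proved
that for every root datum of finite type the algebras $\UU$ and
$\Udot$ embed in the inverse limit $\Uhat$ of the generalized
$q$-Schur algebras $\Sch(\pi)$. These are $q$-analogues of algebras of
Donkin \cite{Donkin}; they are studied by generators and relations in
\cite{PGSA,DG}. Doty's proof rests on the description in \cite{PGSA}
of the kernels of $\UU\to\Sch(\pi)$ and $\Udot\to\Sch(\pi)$, on the
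theorem that integrable modules separate the elements of $\UU$
\cite[3.5.4]{Lusztig}, and on the ideals attached to the canonical
basis of $\Udot$ \cite[Chapter 29]{Lusztig}. We give a proof which
uses none of these. The only theorem on quantum groups that it quotes
is the triangular decomposition.

The real task is to find a finite dimensional module on which a given
nonzero element acts nontrivially. The simplest earlier method known
to us uses the tensor product of a highest and a lowest weight module;
see \cite[5.11]{Jantzen} and \cite[\S23.3]{Lusztig}. Besides the
triangular decomposition and the finite dimensionality of the two
factors, it needs the comultiplication, hence the compatibility of the
comultiplication with the Serre relations, and an analysis of the
action of $\UU^-\UU^+$ on the tensor product.

Here that part of the theory is replaced by a rearrangement of
monomials. If $b_i-a_i=\bil{h_i}{\lambda}$ for all $i$, then every
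$F_i^{b_i}$ commutes with every $E_j^{a_j}$ on vectors of weight
$\lambda$. So a monomial ending in both powers may be regarded as
ending in either one. This gives at once a basis of $\Udot1_\lambda$
adapted to the left ideal generated by the $E_j^{a_j}1_\lambda$ and
also to the one generated by the $F_i^{b_i}1_\lambda$
(Proposition~\ref{prop:key}). The quotient by these two left ideals is
the required module.

It is this argument that we believe to be new; its ingredients are
not. Such cyclic modules occur in \cite[\S3.5]{Lusztig} and are
identified with tensor products in \cite[\S23.3]{Lusztig}, the
classical case going back to \cite{PRV}. The commutation rule is a
special case of \cite[23.1.3]{Lusztig}, and our use of it is in the
spirit of Buchberger's criterion and the diamond lemma \cite{Bergman}.
Finite dimensionality comes from the usual Weyl group argument
\cite[5.9]{Jantzen}, which we include in full. Deeper unitriangular
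changes of basis in $\Udot1_\lambda$, built from tensor products,
appear in \cite[Chapter 25]{Lusztig} and \cite{Wang}.

The work is done in \S3, and the two embeddings follow in \S4. In \S5
we recover Doty's supplementary embeddings for integral forms and
specializations. For the specializations, and only there, we also
quote the canonical basis of $\UU^\pm$.

\section{Notation}\noindent
We follow \cite{Lusztig,Doty}, writing $F_i$ for the generator called
$E_{-i}$ in \cite{Doty}.

\subsection{Root datum}\label{root}
Fix a root datum of finite type, with lattices $X$, $Y$, perfect
pairing $\bil{\ }{\ }\colon Y\times X\to\Z$, simple roots
$\alpha_i\in X$ and simple coroots $h_i\in Y$ ($i\in I$). Let $d_i$ be
the positive integers given by the Cartan datum, so that the matrix
$(d_i\bil{h_i}{\alpha_j})$ is symmetric and positive definite. The
Weyl group $W$, generated by the reflections
$s_i\lambda=\lambda-\bil{h_i}{\lambda}\alpha_i$, is finite. Write
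$X^+$ for the set of dominant weights, and $\lambda\le\mu$ if
$\mu-\lambda\in\sum_i\N\alpha_i$. A nonempty set $\pi\subset X^+$ is
\emph{saturated} if, along with any $\mu$, it contains the set
$X^+[\le\mu]$ of dominant weights $\lambda\le\mu$.

Each $X^+[\le\mu]$ is finite. Indeed, if $\mu-\sum_j n_j\alpha_j$ is
dominant and all $n_j\in\N$, then
$\sum_{i,j}n_in_jd_i\bil{h_i}{\alpha_j}\le\sum_in_id_i\bil{h_i}{\mu}$,
which bounds the $n_j$. Since every $W$-orbit meets $X^+$, every
finite subset of $X$ lies in $W\pi$ for some finite saturated $\pi$.

\subsection{The algebra $\UU$}\label{U}
Let $v$ be an indeterminate. Put $v_i=v^{d_i}$ and
$[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$. The $\Q(v)$-algebra $\UU$ has
generators $E_i,F_i$ ($i\in I$), $K_h$ ($h\in Y$) and relations

(a) $K_0=1$, \quad $K_hK_{h'}=K_{h+h'}$;

(b) $K_hE_i=v^{\bil{h}{\alpha_i}}E_iK_h$, \quad
$K_hF_i=v^{-\bil{h}{\alpha_i}}F_iK_h$;

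(c) $E_iF_j-F_jE_i=\delta_{ij}(K_{d_ih_i}-K_{-d_ih_i})/(v_i-v_i^{-1})$;

(d) $\sum_{s+t=1-\bil{h_i}{\alpha_j}}(-1)^tE_i^{(s)}E_jE_i^{(t)}=0$
for $i\ne j$, and likewise for $F$.

\noindent
Here $E_i^{(s)}=E_i^s/([1]_i\cdots[s]_i)$. The algebra $\UU$ is graded
by the root lattice, with components $\UU(\nu)$. It has an
automorphism $\omega$ which exchanges $E_i$ with $F_i$ and $K_h$ with
$K_{-h}$.

A \emph{weight module} is a $\UU$-module
$M=\bigoplus_{\lambda\in X}M_\lambda$ such that $K_h$ acts on
$M_\lambda$ by $v^{\bil{h}{\lambda}}$. The element (c) then acts on
$M_\lambda$ by the scalar $\delta_{ij}[\bil{h_i}{\lambda}]_i$.

\subsection{Triangular decomposition}\label{tri}
Let $\UU^+$, $\UU^-$, $\UU^0$ be the subalgebras generated by the
$E_i$, the $F_i$, the $K_h$, respectively. A \emph{monomial} is a
product of $E_i$'s and $F_i$'s; the algebras $\UU^\pm$ are graded by
the length of monomials. We quote the following fact
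\cite[\S3.2]{Lusztig} (see \cite[4.21]{Jantzen} for a treatment
starting from the relations): \emph{the $K_h$ form a basis of $\UU^0$,
and multiplication $\UU^-\otimes\UU^0\otimes\UU^+\to\UU$ is
bijective.} By \ref{U}(b) and the automorphism $\omega$, the two
multiplication maps $\UU^\mp\otimes\UU^\pm\otimes\UU^0\to\UU$ are
bijective as well.

\subsection{The modified form}\label{Udot}
For $\lambda\in X$ consider the weight module
\[
 \UU1_\lambda=\UU\Big/\sum_{h\in Y}\UU\,(K_h-v^{\bil{h}{\lambda}}),
\]
where $1_\lambda$ is the image of $1$. Its $\mu$-weight space is the
space ${}_\mu\UU_\lambda$ of \cite[\S23.1]{Lusztig}. Thus the modified
form is $\Udot=\bigoplus_\lambda\UU1_\lambda$, with product
\[
 (u1_\mu)(u'1_\lambda)=\delta_{\mu,\lambda+\nu}\,uu'1_\lambda
 \qquad(u\in\UU,\ u'\in\UU(\nu)).
\]
It is generated by the elements $1_\lambda$, $E_i1_\lambda$,
$F_i1_\lambda$.

\section{The algebra $\Uhat$}\noindent
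We recall the inverse limit of \cite{Doty} and define the two maps
into it. Everything in this section is read off from the
presentations.

\subsection{The algebra $\Sch(\pi)$}\label{S}
For $\pi$ finite and saturated, $\Sch(\pi)$ is the $\Q(v)$-algebra
with generators $E_i,F_i$ ($i\in I$), $1_\lambda$ ($\lambda\in X$),
subject to the Serre relations \ref{U}(d) and

(a) $1_\lambda=0$ for $\lambda\notin W\pi$, \quad
$1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda$, \quad
$\sum_{\lambda\in W\pi}1_\lambda=1$;

(b) $E_i1_\lambda=1_{\lambda+\alpha_i}E_i$, \quad
$F_i1_\lambda=1_{\lambda-\alpha_i}F_i$;

(c) $E_iF_j-F_jE_i=\delta_{ij}\sum_{\lambda\in W\pi}
[\bil{h_i}{\lambda}]_i1_\lambda$.

\noindent
For $\pi\subset\pi'$ there is a homomorphism $\Sch(\pi')\to\Sch(\pi)$
sending each generator to its namesake. Let
$\Uhat=\varprojlim\Sch(\pi)$, and let $\widehat E_i$, $\widehat F_i$,
$\widehat K_h$, $\widehat1_\lambda$ be its elements with
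$\pi$-components
\[
 E_i,\qquad F_i,\qquad
 K_h:=\textstyle\sum_{\mu\in W\pi}v^{\bil{h}{\mu}}1_\mu,\qquad
 1_\lambda .
\]

\subsection{}\label{maps}
By \ref{S}(a)--(c), the elements $E_i,F_i,K_h$ of $\Sch(\pi)$ satisfy
\ref{U}(a)--(c). They therefore define a homomorphism
$p_\pi\colon\UU\to\Sch(\pi)$. In $\Sch(\pi)$ we have
$K_h1_\lambda=v^{\bil{h}{\lambda}}1_\lambda$, and
$p_\pi(u)1_\lambda=1_{\lambda+\nu}\,p_\pi(u)$ for $u\in\UU(\nu)$.
Hence $u1_\lambda\mapsto p_\pi(u)1_\lambda$ is a well defined
homomorphism $\dot p_\pi\colon\Udot\to\Sch(\pi)$. Both families are
compatible with the inverse system, so they give homomorphisms
\[
 \theta\colon\UU\to\Uhat,\qquad\dot\theta\colon\Udot\to\Uhat,
 \qquad\text{with}\quad
 \dot\theta(u1_\lambda)=\theta(u)\,\widehat1_\lambda .
\]

\subsection{}\label{modules}
Let $M$ be a finite dimensional weight module. By \ref{root} its
weights lie in $W\pi$ for some finite saturated $\pi$. If $1_\lambda$
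acts as the projection onto $M_\lambda$, then all the relations of
\ref{S} hold on $M$. So $M$ is an $\Sch(\pi)$-module, on which
$p_\pi(u)$ acts as $u$ does.

\section{Cyclic modules}\noindent
In this section we construct finite dimensional quotients of
$\UU1_\lambda$ in which all nonzero elements of small degree survive.

\subsection{}
Fix $i\in I$ and omit it from $E_i$, $F_i$, $[\ ]_i$. Let $m$ be a
vector of weight $\lambda$ in a weight module, and put
$n=\bil{h_i}{\lambda}$. Relation \ref{U}(c) and the identity
$[n]+[n\pm2]+\dots+[n\pm2k]=[k+1][n\pm k]$ give, for $k\ge0$,
\begin{align}
 EF^{k+1}m&=F^k\bigl(FE+[k+1][n-k]\bigr)m,\label{EF}\\
 FE^{k+1}m&=E^k\bigl(EF-[k+1][n+k]\bigr)m.\label{FE}
\end{align}

\begin{lem}\label{lem:commute}
If $m$ has weight $\lambda$ and $a,b\in\N$ satisfy
$b-a=\bil{h_i}{\lambda}$, then $E_i^aF_i^bm=F_i^bE_i^am$.
\end{lem}

\begin{proof}
This is trivial if $a$ or $b$ is zero, so it suffices to pass from
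$(a,b)$ to $(a+1,b+1)$. Since $[a+1][b]-[a][b+1]=[b-a]$, we have
\[
 m':=\bigl(FE-[a][b+1]\bigr)m=\bigl(EF-[a+1][b]\bigr)m .
\]
This vector again has weight $\lambda$. By \eqref{EF}, the inductive
hypothesis, and \eqref{FE},
\[
 E^{a+1}F^{b+1}m=E^aF^bm'=F^bE^am'=F^{b+1}E^{a+1}m .\qedhere
\]
\end{proof}

\subsection{}\label{filtration}
Fix $\lambda\in X$. Put $P=\UU1_\lambda$, and let
$T=\UU^-\otimes\UU^+$, graded by total length. By \ref{tri} we have
two linear bijections $\phi_\pm\colon T\to P$, given by
\[
 \phi_+(y\otimes x)=yx1_\lambda,\qquad
 \phi_-(y\otimes x)=xy1_\lambda .
\]
Let $P_{<r}$ be the span of all $w1_\lambda$ with $w$ a monomial of
length less than $r$. If $w$ has length $r$, then interchanging an
adjacent $E_i$ and $F_j$ in $w$ does not change $w1_\lambda$ modulo
$P_{<r}$, because their commutator acts on a weight vector by a
scalar. By induction on $r$ it follows that
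$P_{<r}=\phi_+(T_{<r})=\phi_-(T_{<r})$.

\subsection{The module $V(\lambda,a)$}\label{V}
Let $a=(a_i)_{i\in I}$ be a family of positive integers such that all
$b_i:=a_i+\bil{h_i}{\lambda}$ are positive. Put
\begin{align*}
 J^+&=\textstyle\sum_i\UU^+E_i^{a_i},&
 T^+&=\UU^-\otimes J^+,&
 N^+&=\textstyle\sum_i\UU E_i^{a_i}1_\lambda,\\
 J^-&=\textstyle\sum_i\UU^-F_i^{b_i},&
 T^-&=J^-\otimes\UU^+,&
 N^-&=\textstyle\sum_i\UU F_i^{b_i}1_\lambda .
\end{align*}
Then $N^\pm=\phi_\pm(T^\pm)$, since $\UU m=\UU^-\UU^+m=\UU^+\UU^-m$
for any weight vector $m$. We define the weight module
\[
 V(\lambda,a)=P/(N^++N^-)
\]
and write $z$ for the image of $1_\lambda$ in it.

\begin{prop}\label{prop:key}
There is an isomorphism of vector spaces
\[
 V(\lambda,a)\simeq(\UU^-/J^-)\otimes(\UU^+/J^+).
\]
If $a_i,b_i\ge r$ for all $i$, then $P_{<r}$ maps injectively into
$V(\lambda,a)$.
\end{prop}

\begin{proof}
Choose a basis of $J^+$ consisting of monomials which end in one of
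the powers $E_j^{a_j}$, and extend it by monomials to a basis of
$\UU^+$. Write each basis element as $x=x'x''$, where $x''$ is that
final power if $x\in J^+$, and $x''=1$ otherwise. In the same way
choose a basis of monomials $y=y'y''$ of $\UU^-$. Define a linear map
$\phi\colon T\to P$ on basis elements by
\begin{equation}\label{phi}
 \phi(y\otimes x)=y'x'\,y''x''\,1_\lambda=y'x'\,x''y''\,1_\lambda .
\end{equation}
The two expressions agree because $F_i^{b_i}$ and $E_j^{a_j}$ commute
on $1_\lambda$, by \ref{U}(c) if $i\ne j$ and by
Lemma~\ref{lem:commute} if $i=j$. The first shows that
$\phi(T^+)\subset N^+$ and the second that $\phi(T^-)\subset N^-$.

Thus the operator $g_\pm=\phi_\pm^{-1}\phi$ on $T$ preserves $T^\pm$.
By \ref{filtration}, $1-g_\pm$ strictly lowers degree. So $g_\pm$ has
the inverse $\sum_{k\ge0}(1-g_\pm)^k$, the sum being finite on each
vector, and $g_\pm$ maps each of $T^\pm$ and $T_{<r}$ onto itself.
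Hence $\phi$ is bijective and
\[
 \phi(T^+)=N^+,\qquad\phi(T^-)=N^-,\qquad\phi(T_{<r})=P_{<r}.
\]
In particular $V(\lambda,a)\simeq T/(T^++T^-)$, which is the first
claim. The second follows because $T^++T^-$ lies in degrees $\ge r$
when all $a_i,b_i\ge r$.
\end{proof}

\begin{prop}\label{prop:finite}
The module $V(\lambda,a)$ is finite dimensional.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:key} and the automorphism $\omega$, it is
enough to show that $\UU^-/\sum_i\UU^-F_i^{c_i}$ is finite dimensional
for all positive integers $c_i$. We are free to increase the $c_i$. As
the Cartan matrix is nonsingular, we may thus assume that
$c_i=\bil{h_i}{\mu}+1$ for some $\mu\in X^+$. By
Proposition~\ref{prop:key} again, our space then has the same
dimension as $V=V(\mu,(1,\dots,1))$. Since $V=\UU^-z$, its weight
spaces are finite dimensional and its weights are $\le\mu$. As $W$ and
$X^+[\le\mu]$ are finite, it remains to show that each weight of $V$
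is $W$-conjugate to a dominant weight of $V$.

For $j\ne i$ and $c=-\bil{h_i}{\alpha_j}$, repeated use of \ref{U}(d)
writes $F_i^{k+c}F_j$ as a combination of the $F_i^sF_jF_i^{k+c-s}$
with $s\le c$. So $F_i^{k+c}F_j\in\UU^-F_i^k$. The vectors of $V$
killed by some power of $F_i$ therefore form a $\UU^-$-submodule. It
contains $z$, so it is all of $V$.

Now let $\nu$ be maximal among the weights of $V$ in a given
$W$-orbit, and suppose that $n=\bil{h_i}{\nu}<0$ for some $i$. Take
$0\ne m\in V_\nu$, and let $t$ be maximal with $m'=F_i^tm\ne0$. By
\eqref{FE},
\[
 F_iE_i^{k+1}m'=-[k+1]_i\,[n-2t+k]_i\,E_i^km' ,
\]
and the coefficient is nonzero for $0\le k<t-n$. Hence
$E_i^{t-n}m'\ne0$. Its weight is $\nu-n\alpha_i=s_i\nu>\nu$, a
contradiction. So $\nu$ is dominant.
\end{proof}

\section{The embeddings of $\Udot$ and $\UU$}\noindent
We can now prove Theorems 3.3 and 2.6 of \cite{Doty}. The modified
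form comes first, since the result for $\UU$ follows from it.

\begin{thm}\label{thm:Udot}
The homomorphism $\dot\theta$ is injective. It identifies $\Udot$ with
the (nonunital) subalgebra of $\Uhat$ generated by the elements
$\widehat1_\lambda$, $\widehat E_i\widehat1_\lambda$,
$\widehat F_i\widehat1_\lambda$, which are the images of $1_\lambda$,
$E_i1_\lambda$, $F_i1_\lambda$ ($i\in I$, $\lambda\in X$).
\end{thm}

\begin{proof}
Let $u=\sum_\mu u_\mu1_\mu$ be nonzero, with $u_\mu\in\UU$. Choose
$\lambda$ and $r$ such that $0\ne u_\lambda1_\lambda\in P_{<r}$, in
the notation of \ref{filtration}. Then choose $a$ with all
$a_i,b_i\ge r$. By Proposition~\ref{prop:finite} and \ref{modules},
$V(\lambda,a)$ is a module for some $\Sch(\pi)$. By
Proposition~\ref{prop:key}, $\dot p_\pi(u)z=u_\lambda z\ne0$. Hence
$\dot\theta(u)\ne0$. The description of the image follows from
\ref{Udot} and \ref{maps}.
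\end{proof}

\begin{thm}\label{thm:U}
The homomorphism $\theta$ is injective. It identifies $\UU$ with the
subalgebra of $\Uhat$ generated by the elements $\widehat E_i$,
$\widehat F_i$, $\widehat K_h$, which are the images of $E_i$, $F_i$,
$K_h$ ($i\in I$, $h\in Y$).
\end{thm}

\begin{proof}
Suppose $\theta(u)=0$. Write $u=\sum c_{y,x,h}\,yxK_h$, where $y$ and
$x$ run through bases of $\UU^-$ and $\UU^+$. For every $\lambda$ we
have $\dot\theta(u1_\lambda)=\theta(u)\widehat1_\lambda=0$, so
$u1_\lambda=0$. As $\phi_+$ is injective,
$\sum_hc_{y,x,h}\,v^{\bil{h}{\lambda}}=0$ for all $y,x,\lambda$. The
characters $\lambda\mapsto v^{\bil{h}{\lambda}}$ of $X$ are distinct,
hence linearly independent. So $u=0$.
\end{proof}

\begin{rmk}
Each $\dot p_\pi$ is surjective, so $\Uhat$ is the completion of
$\Udot$ with respect to the ideals $\ker\dot p_\pi$.
Theorem~\ref{thm:Udot} says that the topology they define is
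Hausdorff. The idempotents $\widehat1_\lambda$ are left out of the
list of generators in \cite[Theorem 3.3]{Doty}. They should be
included, since in $\Sch(\{0\})=\Q(v)$ all $E_i1_\lambda$ and
$F_i1_\lambda$ vanish but $1_0$ does not.
\end{rmk}

\section{Integral forms and specialization}\noindent
Finally we recover Theorems 4.2, 4.4 and 5.4 of \cite{Doty}. Nothing
above depends on this section.

\subsection{Integral forms}
Let $\A=\Z[v,v^{-1}]$. The algebras ${}_\A\UU$ and ${}_\A\Sch(\pi)$
are the $\A$-subalgebras generated by all $E_i^{(s)}$, $F_i^{(s)}$
together with the $K_h$, respectively the $1_\lambda$. The algebra
${}_\A\Udot$ is generated by all $E_i^{(s)}1_\lambda$,
$F_i^{(s)}1_\lambda$ ($s\ge0$). The maps $p_\pi$ and $\dot p_\pi$ send
these generators into ${}_\A\Sch(\pi)$. Hence $\theta$ and
$\dot\theta$ restrict to embeddings of ${}_\A\UU$ and ${}_\A\Udot$ in
$\varprojlim{}_\A\Sch(\pi)$.

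\subsection{Specialization}\label{canonical}
Let $R$ be a commutative $\A$-algebra. We indicate by a left subscript
$R$ the result of applying $R\otimes_\A-$ to an integral form. Base
change need not preserve injectivity, and to deal with this we quote
two properties of the canonical bases $\B^\pm$ of $\UU^\pm$.

(a) The elements of $\B^\pm$ are homogeneous. Each $\UU^+E_i^n$ is
spanned by a subset of $\B^+$, and each $\UU^-F_i^n$ by a subset of
$\B^-$ \cite[\S\S14.3--14.4]{Lusztig}.

(b) Each of the families $(yx1_\lambda)$ and $(xy1_\lambda)$, indexed
by $y\in\B^-$, $x\in\B^+$, $\lambda\in X$, is an $\A$-basis of
${}_\A\Udot$ \cite[\S23.2]{Lusztig}.

\begin{thm}
The maps $1\otimes\dot p_\pi$ define an embedding of $R$-algebras
${}_R\Udot\to\varprojlim{}_R\Sch(\pi)$.
\end{thm}

\begin{proof}
Regard $V(\lambda,a)$ as an $\Sch(\pi)$-module for a suitable $\pi$,
and let $L={}_\A\Sch(\pi)z=\dot p_\pi({}_\A\Udot)z$. By
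\ref{canonical}(b), $L$ is spanned over $\A$ by the $yxz$ with
$y\in\B^-$, $x\in\B^+$. If $x\in J^+$ then $yxz=0$. If $y\in J^-$ then
$yxz=(yx-xy)z$, which by \ref{filtration} and \ref{canonical}(b) is an
$\A$-linear combination of such vectors of smaller total length. So
the $yxz$ with $y\notin J^-$ and $x\notin J^+$ span $L$. By
\ref{canonical}(a) and Proposition~\ref{prop:key} their number is
$\dim V(\lambda,a)$. As $L$ spans $V(\lambda,a)$ over $\Q(v)$, they
form an $\A$-basis of $L$.

Now let $u=\sum c_{y,x,\mu}\otimes yx1_\mu$ be a nonzero element of
${}_R\Udot$. Choose $\lambda$ with some $c_{y,x,\lambda}\ne0$, and
choose $a$ so that all $a_i,b_i$ exceed the lengths of all the $x,y$
occurring in $u$. In the ${}_R\Sch(\pi)$-module $R\otimes_\A L$, the
image of $u$ sends $1\otimes z$ to
$\sum c_{y,x,\lambda}\otimes yxz\ne0$.
\end{proof}

\begin{rmk}
The corresponding question for ${}_R\UU$ is raised in \cite[5.7]{Doty}
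and taken up in \cite{Addendum}. Injectivity in that case requires a
hypothesis on $R$. Take $R=\Q$ with $v\mapsto1$, and $h\notin2Y$. Then
$K_h-1$ maps to zero in every ${}_R\Sch(\pi)$. But if
$\chi\colon Y\to\{\pm1\}$ is a character with $\chi(h)=-1$, then
$E_i,F_i\mapsto0$, $K_{h'}\mapsto\chi(h')$ defines a homomorphism
${}_\A\UU\to\A$, which shows that $K_h-1\ne0$ in ${}_R\UU$.
\end{rmk}

\end{document}
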